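\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\cN{\mathcal{N}}
\newcommand\dG{\mathrm{d}\Gamma}

\title{A short proof of the semiclassical evolution of coherent states\\ for interacting spins in QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Amour and Nourrigat showed that a coherent state of photons coupled to fixed spin-$1/2$ particles follows a classical spin-photon trajectory, with an error of order $h^{1/2}$, both in norm and in a Sobolev norm built on the number operator. We give a short and elementary proof of these two estimates. The exact and the approximate states are both compared with a state whose photons evolve freely. The Sobolev estimate is then deduced from the norm estimate, because the photon number is concentrated. The constants are explicit, and the cut-off function need not vanish near the origin.
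\end{abstract}

\tableofcontents

\parindent=0pt
\parskip 8pt

\section{The model and the result.}\label{s1}

This note is about the main theorem of Amour and Nourrigat \cite{A-N}, which describes $N$ fixed spins coupled to the quantized electromagnetic field in the semiclassical regime. We begin with the definitions of \cite{A-N}, written in complex notation.

Let $H$ be the real Hilbert space of the $f\in L^2(\R^3,\R^3)$ such that $k\cdot f(k)=0$ a.e. A point $(q,p)$ of $H^2$ is identified with $X=q+ip\in H_{\C}$. Hermitian products are linear in their first argument, and $X\cdot X'={\rm Re}\langle X,X'\rangle$. The multiplication by $|k|$ is denoted by $M$. The state space is ${\cal H}_{ph}\otimes{\cal H}_{sp}$, where ${\cal H}_{ph}$ is the symmetric Fock space over $H_\C$ and ${\cal H}_{sp}=(\C^2)^{\otimes N}$.

We write $\cN=\dG(I)$ for the number operator, on ${\cal H}_{ph}$ or on ${\cal H}_{ph}\otimes{\cal H}_{sp}$. For $g\in H_\C$, the annihilation and creation operators $A(g)$ and $A^*(g)$ are adjoint to each other and have the same domain. They lower and raise the photon number by one, and (see \cite{RE-SI}, \cite{D-G})
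\be\label{ccr}
\|A(g)f\|\leq |g|\,\|\cN^{1/2}f\|,\qquad \|A^*(g)f\|^2=\|A(g)f\|^2+|g|^2\|f\|^2 .
\ee

The particles sit at $x_1,\dots,x_N\in\R^3$, in a constant magnetic field $\beta\in\R^3$. We use a single index $j=(\lambda,m)$, with $1\leq\lambda\leq N$ and $1\leq m\leq3$. Let $S_j$ be the Pauli matrix $\sigma_m$ acting on the $\lambda$-th factor of ${\cal H}_{sp}$, and let $\beta_j=\beta_m$. Given a real cut-off function $\chi\in{\cal S}(\R)$, put
\[
g_j(k)=\frac{i\,\chi(|k|)\,|k|^{1/2}}{(2\pi)^{3/2}}\;e^{-ik\cdot x_\lambda}\;\frac{k\wedge e_m}{|k|},\qquad G=\sum_j|g_j|,
\]
where $(e_1,e_2,e_3)$ is the canonical basis of $\R^3$. For $h>0$, the component $m$ of the magnetic field at $x_\lambda$ is the operator $B_j=\sqrt{h/2}\,(A(g_j)+A^*(g_j))$, normalized as in \cite[(6.18)]{A-N}. The Hamiltonian is
\be\label{ham}
H(h)=hK,\qquad K=K_0+V,\qquad K_0=\dG(M)\otimes I,\qquad V=\sum_j(\beta_j+B_j)\otimes S_j .
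\ee
Since $g_j\in D(M^{-1/2})$, the standard bound $\|A(g)f\|\leq|M^{-1/2}g|\,\|\dG(M)^{1/2}f\|$ and (\ref{ccr}) show that the symmetric operator $V$ is defined on $D(K_0)$ as well as on $D(\cN)$. By the Kato-Rellich theorem, they also show that $K$ is selfadjoint on $D(K)=D(K_0)$.

Let us turn to the classical system. Let ${\cal G}$ be the Lie algebra of traceless antihermitian operators in ${\cal H}_{sp}$. A unit vector $a\in{\cal H}_{sp}$ defines $\pi_a\in{\cal G}^\star$ by $\langle\pi_a,Y\rangle=i^{-1}\langle Ya,a\rangle$. For $X=(q,p)$ and $\omega\in{\cal G}^\star$, the Hamiltonian function is
\[
H(q,p,\omega)=\tfrac12\,MX\cdot X+h\langle\omega,iT(X)\rangle,\qquad T(X)=\sum_j(\beta_j+g_j\cdot X)\,S_j .
\]
Fix $X_0\in H^2$ and a unit vector $a_0\in{\cal H}_{sp}$. The weak solution of the Hamiltonian system with data $(X_0,\pi_{a_0})$ is the continuous pair $(X(t),\omega(t))$ such that $\omega(0)=\pi_{a_0}$ and
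\begin{align}
X(t)&=e^{-itM}X_0-ih\int_0^te^{-i(t-s)M}J(s)\,ds,\qquad J(t)=\sum_j\langle\omega(t),iS_j\rangle\,g_j,\label{field}\\
\frac{d}{dt}\langle\omega(t),Y\rangle&=\big\langle\omega(t),[iT(X(t)),Y]\big\rangle,\qquad Y\in{\cal G}.\label{omega}
\end{align}
The spin vector $a(t)$ is the solution of
\be\label{spin}
a'=-iT(X)a+i\,\langle T(X)a,a\rangle\,\frac{a}{|a|^2},\qquad a(0)=a_0,
\ee
and the action is
\be\label{action}
\varphi(t)=\int_0^t\Big[\tfrac12(p\cdot q'-q\cdot p')-H(q,p,\omega)\Big]ds
=h\int_0^t\Big[\tfrac12\,J\cdot X-\langle\omega,iT(X)\rangle\Big]ds .
\ee
The two integrals agree when $X_0\in D(M)$, since then $iX'=MX+hJ$ and $p\cdot q'-q\cdot p'=X\cdot(iX')$. For other $X_0$ the terms of the first integrand may be undefined, and $\varphi$ means the second integral. This is also its meaning in \cite{A-N}, where such solutions are treated as locally uniform limits of solutions with data in $D(M)$.

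Finally, the coherent state attached to $X\in H^2$ is
\be\label{coh}
\Psi_X=e^{-|X|^2/4h}\sum_{n\geq0}\frac{X^{\otimes n}}{(2h)^{n/2}\sqrt{n!}} .
\ee
The exact and the approximate evolutions are
\[
u(t)=e^{-\frac{it}{h}H(h)}\big(\Psi_{X_0}\otimes a_0\big),\qquad
v(t)=e^{\frac ih\varphi(t)}\,\Psi_{X(t)}\otimes a(t).
\]
They depend on $h$, as does the classical trajectory. The number $G$ does not.

\begin{theo}\label{t1}
For every $X_0\in H^2$, every unit vector $a_0\in{\cal H}_{sp}$, and all $t\in\R$ and $h>0$,
\[
\|u(t)-v(t)\|\leq 3\,G\,|t|\,h^{1/2}.
\]
\end{theo}

The applications in \cite{A-N} require the stronger norm $\|f\|_{W_2}=\|(I+2h\cN)f\|$.

\begin{theo}\label{t2}
With the same data, $u(t)$ and $v(t)$ belong to $D(\cN)$ and, for $0<h\leq1$,
\[
\|u(t)-v(t)\|_{W_2}\leq 9\,(1+|X_0|^2)\,(1+G|t|)^2\,h^{1/2}.
\]
\end{theo}

These are Theorems 1.1 and 3.1 of \cite{A-N}. There, the bounds read $C(t)h^{1/2}$ with $C$ locally bounded, and $\chi$ is assumed to vanish near $0$.

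The proof in \cite{A-N} is close to the method of Hepp \cite{HE} (see also \cite{G-V}, \cite{R-S} and, recently, \cite{A-M-Z}). It differentiates $\Psi_{X(t)}$ along the nonlinear flow, computes the remainder left by $v$ in the Schr\"odinger equation, and estimates it in $W_2$ with Weyl translations. It then uses a bound for the propagator in $W_2$, drawn from the pseudodifferential calculus on Wiener spaces \cite{A-L-N}, and reaches weak solutions by a limiting argument. Familiar devices shorten this scheme. The interaction picture handles rough data, and a Gronwall argument for $\cN$ can replace the pseudodifferential calculus. One still has to differentiate the coherent state, to identify the remainder, and to bound both the remainder and the propagator in $W_2$.

Two observations allow us to dispense with these steps.

First, the spins displace the classical field by ${\cal O}(h)$, whereas a coherent state has width $h^{1/2}$. We may therefore compare both $u$ and $v$ with a state $w$ whose photons evolve freely. In the interaction picture, the photon factor of $w$ is constant, so that only a vector of ${\cal H}_{sp}$ has to be differentiated. The nonlinear motion of the field and the action enter through a single explicit scalar product, $\langle v,w\rangle$.

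Second, on both $u$ and $v$, the weight $I+2h\cN$ acts as the scalar $1+|X_0|^2$ up to ${\cal O}(h^{1/2})$. For $u$, this takes one commutator. Theorem \ref{t2} then follows from Theorem \ref{t1} by the triangle inequality.

Neglecting the reaction of matter on a coherent field is an old idea. In quantum optics, see Mollow \cite{MO}. It is the principle of the quasi-classical limit \cite{C-F-O}, carried out for spin-boson models in \cite{C-F-M} as a convergence of state-valued measures. For the present model, the free Maxwell field gives the leading term in the expansion of observables in \cite{A-J-N}. The closest predecessors of Lemma \ref{l-uw} below are the polaron results of Frank and Schlein \cite{F-S} and of Carlone, Correggi, Falconi and Olivieri \cite{C-C-F-O}, and we claim no novelty for the idea of that lemma. Commuting a truncated number operator with the Hamiltonian is also a standard device. Our contribution is the reduction of the two theorems to these ingredients.

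Section \ref{s2} collects elementary facts on the trajectory and on coherent states. Theorem \ref{t1} is proved in Section \ref{s3} and Theorem \ref{t2} in Section \ref{s4}. No result of \cite{A-N} is used in the proofs.

\section{Classical trajectories and coherent states.}\label{s2}

Let $Z(t)=e^{-itM}X_0$ be the free field. Define $b(t)\in{\cal H}_{sp}$ and $\alpha(t)\in\R$ by
\be\label{b}
b'=-iT(X(t))\,b,\qquad b(0)=a_0,\qquad \alpha(t)=\int_0^t\langle\omega,iT(X)\rangle\,ds .
\ee

\begin{lemm}\label{l-class}
One has $|b|=1$, $\omega=\pi_b$ and $a=e^{i\alpha}b$. Moreover,
\be\label{near}
|J(t)|\leq G,\qquad |X(t)-Z(t)|\leq hG|t| .
\ee
\end{lemm}

{\it Proof.} The matrix $T(X)$ is hermitian, so $|b|=1$. For $Y\in{\cal G}$, the derivative of $\langle Yb,b\rangle$ is $\langle[iT(X),Y]b,b\rangle$. Thus $\pi_b$ and $\omega$ solve the same linear equation (\ref{omega}) with the same data, and they coincide. It follows that $\alpha'=\langle T(X)b,b\rangle$, so that $e^{i\alpha}b$ is the solution of (\ref{spin}). Lastly, $|\langle\omega,iS_j\rangle|=|\langle S_jb,b\rangle|\leq1$, and (\ref{field}) gives (\ref{near}).
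\hfill$\Box$

This also shows why the trajectory exists and is unique. In the unknowns $(e^{itM}X,\omega)$, the system (\ref{field})(\ref{omega}) is an ordinary differential equation which is Lipschitz on bounded sets, uniformly in $t$. The lemma holds on any interval of existence and rules out blow-up.

The next four formulas are classical, and they are all that we use about coherent states.

\begin{lemm}\label{l-coh}
For all $X$ and $X'$ in $H^2$, one has $\Psi_X\in D(\cN)$ and
\begin{align}
e^{-it\dG(M)}\Psi_X&=\Psi_{e^{-itM}X},\label{c1}\\
\langle\Psi_X,\Psi_{X'}\rangle&=\exp\Big(-\frac{|X-X'|^2}{4h}+\frac{i}{2h}\,{\rm Im}\langle X,X'\rangle\Big),\label{c2}\\
\|(B_j-g_j\cdot X)\Psi_X\|&=\sqrt{h/2}\;|g_j|,\label{c3}\\
\|(\cN-r^2)\Psi_X\|&=r,\qquad\hbox{where } r=|X|/\sqrt{2h}.\label{c4}
\end{align}
\end{lemm}

{\it Proof.} Formulas (\ref{c1}) and (\ref{c2}) are read off the series (\ref{coh}). The same series shows that the photon number in $\Psi_X$ has the Poisson law with mean and variance $r^2$, which gives (\ref{c4}). It also shows that $A(g_j)\Psi_X=c\,\Psi_X$, with $c=\langle X,g_j\rangle/\sqrt{2h}$. Hence $(B_j-g_j\cdot X)\Psi_X=\sqrt{h/2}\,(A^*(g_j)-\bar c)\Psi_X$. By (\ref{ccr}),
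\[
\|(A^*(g_j)-\bar c)\Psi_X\|^2=\|A^*(g_j)\Psi_X\|^2-|c|^2=|g_j|^2,
\]
which proves (\ref{c3}).
\hfill$\Box$

\section{Approximation in norm.}\label{s3}

From now on, we set
\[
w(t)=\Psi_{Z(t)}\otimes b(t),\qquad \kappa=G\,|t|\,h^{1/2}.
\]
The vectors $u(t)$, $v(t)$ and $w(t)$ have norm one and coincide at $t=0$. They need not lie in $D(K)$, so we use Duhamel's principle in a weak form. For $\psi\in D(K)$, we write $\psi_t=e^{-itK}\psi$.

\begin{lemm}\label{l-duh}
Let $f:\R\to{\cal H}_{ph}\otimes{\cal H}_{sp}$, and let $\rho\geq0$ be continuous on $\R$. Assume that, for every $\psi\in D(K)$, the function $\langle f(t),\psi_t\rangle$ is differentiable, with derivative at most $\rho(t)\|\psi\|$ in modulus. Then
\[
\|f(t)-e^{-itK}f(0)\|\leq\Big|\int_0^t\rho(s)\,ds\Big| .
\]
\end{lemm}

{\it Proof.} Apply the mean value inequality to $\langle f(t),\psi_t\rangle=\langle e^{itK}f(t),\psi\rangle$, and take the supremum over the unit vectors $\psi$ of the dense subspace $D(K)$.
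\hfill$\Box$

\begin{lemm}\label{l-uw}
One has $\|u(t)-w(t)\|\leq\kappa/\sqrt2+\kappa^2/2$.
\end{lemm}

{\it Proof.} Let $\psi\in D(K)$. By (\ref{c1}),
\[
\langle w(t),\psi_t\rangle=\langle\Psi_{X_0}\otimes b(t),\,e^{itK_0}\psi_t\rangle .
\]
Since $\psi_t\in D(K)=D(K_0)$, the vector $e^{itK_0}\psi_t$ has derivative $-ie^{itK_0}V\psi_t$. Using (\ref{b}) and the symmetry of $V$, we get
\[
\frac d{dt}\langle w(t),\psi_t\rangle=i\,\big\langle(V-I\otimes T(X))\,w,\ \psi_t\big\rangle
=i\sum_j\big\langle(B_j-g_j\cdot X)\Psi_Z\otimes S_jb,\ \psi_t\big\rangle .
\]
Here $|S_jb|=1$ and, by (\ref{c3}) at the point $Z$ and (\ref{near}),
\[
\|(B_j-g_j\cdot X)\Psi_Z\|\leq|g_j|\big(\sqrt{h/2}+hG|t|\big).
\]
Lemma \ref{l-duh} applies with $\rho(t)=G\sqrt{h/2}+hG^2|t|$, and $e^{-itK}w(0)=u(t)$.
\hfill$\Box$

\begin{lemm}\label{l-vw}
One has $\|v(t)-w(t)\|\leq\kappa/\sqrt2+\kappa^2/4$.
\end{lemm}

{\it Proof.} By Lemma \ref{l-class} and (\ref{c2}), $\langle v(t),w(t)\rangle=e^{-\delta+i\theta}$, where
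\[
\delta=\frac{|X(t)-Z(t)|^2}{4h},\qquad
\theta=\frac{\varphi(t)}h+\alpha(t)+\frac1{2h}\,{\rm Im}\langle X(t),Z(t)\rangle .
\]
From (\ref{action}) and (\ref{b}), and from (\ref{field}), we have respectively
\[
\frac{\varphi(t)}h+\alpha(t)=\frac12\int_0^tJ\cdot X\,ds,\qquad
\langle X(t),Z(t)\rangle=|X_0|^2-ih\int_0^t\langle J,Z\rangle\,ds .
\]
Therefore
\[
\theta=\frac12\int_0^tJ\cdot(X-Z)\,ds .
\]
Now (\ref{near}) gives $\delta\leq\kappa^2/4$ and $|\theta|\leq\kappa^2/4$. The lemma follows from
\[
\|v(t)-w(t)\|^2=2(1-e^{-\delta})+2e^{-\delta}(1-\cos\theta)\leq2\delta+\theta^2 .
\]
\hfill$\Box$

{\it End of the proof of Theorem \ref{t1}.} If $\kappa\leq1$, the last two lemmas give $\|u(t)-v(t)\|\leq\sqrt2\,\kappa+\frac34\kappa^2\leq3\kappa$. If $\kappa>1$, then $\|u(t)-v(t)\|\leq2\leq3\kappa$.
\hfill$\Box$

\section{Photon number and the Sobolev estimate.}\label{s4}

Let $\nu=|X_0|^2/2h$ be the initial mean number of photons, and let $R=(1+\nu)^{1/2}$. The next lemma says that the photon number stays within ${\cal O}(R)$ of $\nu$.

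\begin{lemm}\label{l-num}
The vectors $u(t)$ and $v(t)$ belong to $D(\cN)$, and both $\|(\cN-\nu)u(t)\|$ and $\|(\cN-\nu)v(t)\|$ are at most $2R(1+\kappa)^2$.
\end{lemm}

{\it Proof.} Put $r=|X(t)|/\sqrt{2h}$. Since $|Z(t)|=|X_0|$, (\ref{near}) gives $|r-\sqrt\nu|\leq\kappa$. By (\ref{c4}), and because $R\geq1$,
\[
\|(\cN-\nu)v(t)\|\leq r+|r^2-\nu|\leq R+\kappa+\kappa(2R+\kappa)\leq2R(1+\kappa)^2 .
\]

For $u$, fix an integer $L\geq\nu$ and let $\cN_L=\min(\cN,L)$. This bounded operator commutes with $K_0$, so it preserves $D(K)$. Computing on each $n$-photon subspace, we find that, on $D(K)$,
\[
i[K,\cN_L]=C_L:=i\sqrt{h/2}\,\sum_j\big(A(g_j){\bf 1}_{\cN\leq L}-A^*(g_j){\bf 1}_{\cN<L}\big)\otimes S_j .
\]
The operator $C_L$ is bounded and selfadjoint. Set $f(t)=(\cN_L-\nu)u(t)$. For $\psi\in D(K)$,
\[
\frac d{dt}\langle f(t),\psi_t\rangle=\frac d{dt}\big\langle u(0),e^{itK}(\cN_L-\nu)\psi_t\big\rangle=\langle C_Lu(t),\psi_t\rangle .
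\]
By (\ref{ccr}) and the identity $\|(1+\cN_L)^{1/2}u\|^2=R^2+\langle f,u\rangle$,
\[
\|C_Lu(t)\|\leq\sqrt{2h}\,G\,\|(1+\cN_L)^{1/2}u(t)\|\leq\sqrt{2h}\,G\,\big(R+\|f(t)\|^{1/2}\big).
\]
Also $\|f(0)\|\leq R$ by (\ref{c4}), since $|\min(n,L)-\nu|\leq|n-\nu|$ for all $n$. Let $y$ be the maximum of the continuous function $\|f(s)\|$ for $s$ between $0$ and $t$. Lemma \ref{l-duh} yields
\[
y\leq R+\sqrt2\,\kappa\,(R+\sqrt y)\leq R+\sqrt2\,\kappa R+\kappa^2+y/2 .
\]
Hence $\|(\cN_L-\nu)u(t)\|\leq y\leq2R(1+\kappa)^2$. We conclude by letting $L\to\infty$, with Fatou's lemma.
\hfill$\Box$

{\it End of the proof of Theorem \ref{t2}.} Write $I+2h\cN=(1+|X_0|^2)+2h(\cN-\nu)$. By Theorem \ref{t1} and Lemma \ref{l-num}, for every $h>0$,
\[
\|u(t)-v(t)\|_{W_2}\leq3\kappa\,(1+|X_0|^2)+8hR\,(1+\kappa)^2 .
\]
If $h\leq1$, then $\kappa\leq G|t|$ and $hR=h^{1/2}(h+|X_0|^2/2)^{1/2}\leq h^{1/2}(1+|X_0|^2)$. Since $3G|t|\leq(1+G|t|)^2$, the theorem is proved.
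\hfill$\Box$

\end{document}
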